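# Hysteretic response of sparse and dense Ising spin glasses: rigorous bounds for every mode of ramping

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $T=0$ hysteresis of the Sherrington-Kirkpatrick (SK) and Edwards-Anderson (EA) spin glasses when the external field is lowered in steps $dH$. Simulations indicate that the two models respond differently even when they are driven in the same way. We prove such a difference, with bounds that are uniform in $0\le dH\le1$. In SK, for any order of spin updates, either the number of flips per spin diverges with the system size $N$, or almost every spin takes part in an avalanche that reverses a finite fraction of the system. In EA, in every dimension, neither happens as $dH\to0$: the number of flips of a spin has bounded moments of all orders, and a finite fraction of the spins flip once and trigger nothing. The mean avalanche duration in EA is of order $1+N\,dH$. Under conventional driving, the field itself causes the first instability of order $N$ spins in EA, but of only $O(N^{3/4}\log N)$ spins in SK.

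## I. Introduction

A disordered magnet at zero temperature follows a changing field through avalanches of spin flips. Pázmándi et al. [1] found numerically that these avalanches are critical all along the hysteresis loop of SK. No such behavior was seen in sparse systems such as EA [2,3]. Rahman and Boettcher [4] pointed out that the conventional protocol, which dislodges one spin at a time, drives the two models at different rates. They simulated fixed ramps $dH=c/N$, $c/\sqrt N$ and $c$, and concluded that equal driving does not remove the difference. They also found that the SK loop appears to close as $N\to\infty$, and that the flipped spins of EA percolate once $c$ is large enough.

The existing theory rests on scaling arguments. Müller and Wyart [5] derive crackling from a pseudogap in the distribution of stabilities, and argue that short-range systems do not crackle. Yan et al. [6] describe the SK dynamics under two assumptions: (i) avalanches are *contained*, meaning that the lowest stability they reach tends to zero, and (ii) the number of flips per spin diverges. Rigorous work covers related questions, such as fixation on lattices at constant field [7,8] and the hardness of finding gapped states of SK [9]. We know of no proof that the driven responses of the two models differ.

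Here, we give one. It holds for all ramps $0\le dH\le 1$, for all orders of updates, and for EA in every dimension. It also shows that assumption (i) of Ref. [6] implies the divergence in (ii) over the loop. For greedy updates, the same divergence follows if the loop closes as reported in Ref. [4].

Section II defines the models and protocols. Section III treats first the loop of SK, then the onset of its avalanches, and then EA. Section IV summarizes the results and states what remains unproved.

## II. Models and Methods

The Hamiltonian and the stability of a spin $s_i=\pm1$ are
$$
\mathcal H=-\sum_{i<j}J_{ij}s_is_j-H\sum_is_i,\qquad \lambda_i=s_i\Big(\sum_jJ_{ij}s_j+H\Big),
$$
with $J_{ij}=J_{ji}$ and $J_{ii}=0$. The couplings are independent centered Gaussians. In SK, all pairs interact, with variance $1/N$. In EA, nearest neighbors on a $d$-dimensional torus of side at least $5$ interact, with variance $1/(2d)$.

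A spin is *unstable* if $\lambda_i<0$, or if $\lambda_i=0$ and $s_i=+1$. A *sweep* starts with all spins up at $H=+\infty$ and ends with all spins down. For a ramp $dH=\delta\in(0,1]$, the field descends through $\delta\mathbb Z$. We write $\delta=0$ for the conventional protocol, in which $H$ is lowered until some spin becomes unstable.

After each ramp, unstable spins are flipped one at a time until none is left. A nonempty relaxation is an *avalanche*, and its *duration* $n$ is its number of flips. A flip dissipates the energy $2|\lambda_i|$, and a flip with $\lambda_i=0$ lowers the magnetization. Hence no configuration recurs within an avalanche. We write $F_i$ for the number of flips of spin $i$ during the sweep, and $F=\sum_iF_i$.

The *update rule* chooses which unstable spin flips next. It is arbitrary except in Sec. III B. The *greedy* rule takes the least stable spin.

Constants $C$ may change from line to line but never depend on $N$, $\delta$ or the rule. Throughout, $N$ is large. We use the following standard facts [10].

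- An $L$-Lipschitz function of standard Gaussians exceeds its mean by $t$, or falls below it by $t$, each with probability at most $e^{-t^2/2L^2}$.
- Of two centered Gaussian processes, the one with larger increment variances has the larger expected maximum (Sudakov-Fernique).
- In SK, $\|J\|\le3$ with probability at least $1-e^{-N/C}$.

When $\|J\|\le3$, a stable state at field $H$ has at most $9N/H^2$ spins opposed to the field. Indeed, each such spin has $|(Js)_i|\ge|H|$, while $|Js|^2\le9N$.

## III. Results

### A. Hysteresis Loop in SK

Call a configuration *$\varepsilon$-stable* at field $H$ if all $\lambda_i\ge-\varepsilon$. An *$\varepsilon$-chain* is a sequence of configurations that are $\varepsilon$-stable at nonincreasing fields in $[-h,h]$. The *size* of a step is the Hamming distance between consecutive configurations. The *length* of the chain is the sum of these sizes, and its *span* is the distance between its ends.

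**Theorem 1.** *For all $h,\Lambda\ge1$ and $0<\eta<1$ there is $\varepsilon>0$ such that the following holds in SK with probability at least $1-Ce^{-N}$. In every $\varepsilon$-chain of length at most $\Lambda N$, all but $\eta N$ of the spins that differ between the ends change in some step of size larger than $\varepsilon N$.*

The theorem concerns all chains at once, so it applies to any dynamics.

**Corollary.** *Given $\Lambda$ and $\eta$, there is $\varepsilon>0$ such that (a) and (b) hold in SK with probability tending to one, simultaneously for all $\delta\in[0,1]$.*

*(a) For every rule, if $F\le\Lambda N$, then all but $\eta N$ spins take part in an avalanche that reverses more than $\varepsilon N$ spins and reaches a stability below $-\varepsilon$.*

*(b) For the greedy rule, if $F\le\Lambda N$, then some avalanche dissipates at least $\varepsilon^2N$.*

*Moreover:*

*(c) For $\delta=c/N$ and every rule, $\sum n^2/\sum n\to\infty$ in probability, where the sums run over the avalanches at $|H|\le7$.*

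*Proof.* Take $h$ so large that the stable states near $H=h$ and $H=-h$ differ in all but $\eta N/2$ spins, and apply Theorem 1 with $\eta/2$. For (a), list the states between them. Resolve an avalanche into single flips if it stays $\varepsilon$-stable, and treat it as one step otherwise. Only steps of the second kind can be larger than $\varepsilon N$.

For (b), list all $\varepsilon$-stable states that are visited. A step larger than $\varepsilon N$ lies within one avalanche, and every flip in it but the first dissipates more than $2\varepsilon$.

For (c), at least $N/2$ spins are reversed across this window. By Theorem 1 with $h=8$ and $\eta=1/4$, either $\sum n>\Lambda N$ or some $n>\varepsilon N$. There are at most $15N/c$ avalanches. The ratio is therefore at least $\min(\Lambda c/15,\ \varepsilon^2N/\Lambda)$, and $\Lambda$ is arbitrary. ∎

By (a), contained avalanches force $F/N\to\infty$. The total dissipation equals $N\int[m(H)-\operatorname{sgn}H]\,dH$, where $m$ is the magnetization per spin, and this is $N/2$ times the area of the loop. By (b), a greedy loop can therefore close only if $F/N\to\infty$.

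The idea behind Theorem 1 is as follows. Suppose that spins flip once each, in $K$ successive blocks. The local field of a spin then resembles a random walk that crosses a level exactly once. Such points of monotonicity are rare [11,12]: at a prescribed level and time, the probability is of order $K^{-3/2}$. This outweighs the $K$ choices of a block.

The difficulty is that $J_{ij}=J_{ji}$ lets spins stabilize each other. We decouple them with auxiliary Gaussian fields, as in the counting of metastable states [13]. A plain Cauchy-Schwarz estimate then gives exactly $K^{-1}$, which is not enough. The next lemma supplies the missing power.

**Lemma.** *There are absolute constants $\gamma\in(0,1/8]$ and $C$ such that, for independent standard Gaussians $\xi_s$, all $y\ge0$ and all $v\in\mathbb R^k$,*
$$
p(v):=\mathbb P\Big(y+\sum_{s\le r}(\xi_s+v_s)\ge0\ \text{ for all } r\le k\Big)\le C(1+y)\,k^{-1/4-\gamma}\,e^{(1/2-\gamma)|v|^2}.
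$$

*Proof.* The claim is trivial if $|v|^2\ge\log k$, so assume otherwise. Write the drift as a change of measure with density $e^{v\cdot\xi-|v|^2/2}$. Cauchy-Schwarz gives
$$
p(v)^2\le p(0)\,p(2v)\,e^{|v|^2}.
$$
The gambler's ruin estimate [14] states that $p(0)\le C(1+y)k^{-1/2}$.

To bound $p(2v)$, let $\phi_q=2^{-q}\mathbf 1_{[1,4^q]}$ for $0\le q<Q=\lfloor\log_4k\rfloor+1$. The Gram matrix $2^{-|q-q'|}$ of these vectors has norm at most $3$, so $\sum_q(2v\cdot\phi_q)^2\le12\log k\le17Q$. Hence $Q'\ge Q/2-1-\log_2(1+y)$ indices satisfy both $|2v\cdot\phi_q|\le6$ and $2^q\ge y$.

On the event defining $p(2v)$, these indices have $\xi\cdot\phi_q\ge-7$, so the sum of $(-7-\xi\cdot\phi_q)_+$ over them vanishes. This sum is $\sqrt{3Q'}$-Lipschitz and has mean $aQ'$, with an absolute $a\in(0,1)$. Thus
$$
p(2v)\le e^{-a^2Q'/6}\le C(1+y)k^{-\beta}
$$
for an absolute $\beta>0$. Take $\gamma=\min(\beta/4,1/8)$ and use $e^{\gamma|v|^2}\le k^\gamma$. ∎

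We can now exclude chains that are nearly straight.

**Proposition.** *There is an absolute $\kappa>0$ with the following property. For every $h$ and $\mu\in(0,1/4]$ there is $\varepsilon(\mu)>0$ such that, for $\varepsilon=\varepsilon(\mu)$ and with probability at least $1-e^{-N}$, no $\varepsilon$-chain satisfies all three of these conditions:*

- *its span $\Delta$ lies in $[\mu N,N/4]$;*
- *its length is at most $(1+\kappa)\Delta$;*
- *its steps larger than $\varepsilon N$ have total size at most $\kappa\Delta$.*

*Proof.* We will fix a small $\kappa\le1/20$ and then a large integer $K$. Set $\varepsilon=\kappa\mu/(2K)$. Constants $C_\mu\ge1$ may depend on $\mu$ and $h$ but not on $K$.

*Step 1: Patterns.* Suppose that such a chain exists. Call a spin regular if it changes exactly once, and does so in a step of size at most $\varepsilon N$. At most $\kappa\Delta/2$ spins change three or more times, so at least $(1-3\kappa/2)\Delta$ spins are regular. Put
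$$
\nu=\lfloor(1-2\kappa)\Delta/K\rfloor,\qquad M=K\nu\in[\mu N/2,\,N/4],\qquad u=2\sqrt{\nu/N}.
$$
Then $\varepsilon\le\sqrt{2\mu/K}\le u\le K^{-1/2}$.

Let $\tau^0$ be the first configuration. Let $\tau^t$ be the first one after $\tau^{t-1}$ by which $\nu$ further regular spins have changed. Each stage uses fewer than $\nu+\varepsilon N$ regular spins, so $\tau^1,\dots,\tau^K$ exist.

Let $S_t$ consist of $\nu$ regular spins of stage $t$, and let $R_t$ be the other spins on which $\tau^{t-1}$ and $\tau^t$ differ. Then $R=\bigcup_tR_t$ is disjoint from $S=\bigcup_tS_t$, and
$$
\sum_t|R_t|\le(1+\kappa)\Delta-M\le4\kappa M .
$$
Round the field of $\tau^t$ down to a multiple $H_t$ of $u$.

A *pattern* consists of $\nu$, $\tau^0$ and all $S_t,R_t,H_t$. There are at most $8^N$ choices of $(\tau^0,S,R)$ and $K^M$ ways to split $S$. There are at most $(eK)^{4\kappa M}$ choices for the set of pairs $(i,t)$ with $i\in R_t$. The number of choices for the rounded fields is bounded in $N$. The number of patterns is thus at most
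$$
C_{K,\mu}\,N\,8^Ne^MK^{(1+4\kappa)M}. \tag{1}
$$

Fix a pattern, write $s_i=\tau^0_i$, and put $g_i(q)=s_i(\sum_jJ_{ij}\tau_j^q+H_q)$. Stability requires the event $\mathcal E$ that, for every $t$ and $i\in S_t$,
$$
g_i(q)\ge-2u\quad(q<t),\qquad g_i(q)\le2u\quad(q\ge t). \tag{2}
$$

*Step 2: Good blocks.* Let $k=\lfloor\sqrt\kappa K\rfloor$ and $A=(2h+1)/\sqrt\kappa$. Call $t$ good if $k<t\le K-k$ and, for all $0\le r\le k$,
$$
\sum_{|q-t|\le r}|R_q|\le\sqrt\kappa\,\nu(2r+1),\qquad H_{t-r-1}-H_{t+r}\le\frac{A(2r+1)}K. \tag{3}
$$
For a nonnegative sequence of sum $\Sigma$, at most $3\Sigma/\alpha$ indices have some centered average above $\alpha$. This is the Hardy-Littlewood maximal inequality. Hence at most $(2+12+3)\sqrt\kappa K=17\sqrt\kappa K$ blocks are not good.

*Step 3: One spin.* Let $i\in S_t$ with $t$ good, and define
$$
x_{iq}=\sqrt{N/\nu}\sum_{j\in S_q}s_is_jJ_{ij},\qquad W_i(q)=\frac{s_i}u\sum_{j\in R}J_{ij}\tau^q_j .
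$$
Then
$$
\frac{g_i(q-1)-g_i(q)}u=x_{iq}+W_i(q-1)-W_i(q)+\frac{s_i(H_{q-1}-H_q)}u. \tag{4}
$$
For $0\le p\le\lceil\log_2k\rceil$, let $w_p$ be the oscillation of $W_i$ on $[t-r-1,t+r]$ with $r=\min(2^p,k)$. Put $Y_i^2=\sum_p2^{-p}w_p^2$.

The variance of $W_i(q)-W_i(q')$ is $1/\nu$ times the number of spins of $R$ on which $\tau^q$ and $\tau^{q'}$ differ. By (3) and comparison with Brownian motion, $\mathbb Ew_p^2\le C\sqrt\kappa\,2^p$. Therefore $\mathbb EY_i^2\le C\sqrt\kappa\log K$.

Moreover, $Y_i$ is a maximum of Euclidean norms of Gaussian vectors, one for each choice of endpoints at every scale $p$. By (3), their covariances are at most $3\sqrt\kappa\,2^{-|p-p'|/2}$ in absolute value. So $Y_i$ is a Lipschitz function of standard Gaussians, with squared constant at most $18\sqrt\kappa$. By concentration, for any absolute constant $C_1$ and sufficiently small $\kappa$,
$$
\mathbb E\,(1+Y_i)e^{C_1Y_i^2}\le CK^{\gamma}. \tag{5}
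$$

Define $e^i\in\mathbb R^k$ by
$$
e^i_s=\sum_p2^{1-p}w_p\mathbf 1_{s\le2^p}+\frac{3A}{Ku}.
$$
For $1\le r\le k$, the sum $\sum_{s\le r}e_s^i$ bounds the total contribution of $W_i$ and of the field to (4), over either $t\le q\le t+r$ or $t-r\le q\le t$. The vectors $2^{-p/2}\mathbf 1_{[1,2^p]}$ have a Gram matrix of norm at most $6$, so $|e^i|^2\le48Y_i^2+9A^2/\mu$. Summing (4), we see that (2) implies, for both signs,
$$
4+|x_{it}|+\sum_{s\le r}(x_{i,t\pm s}+e^i_s)\ge0\qquad(1\le r\le k). \tag{6}
$$

At least $N/2$ spins lie outside $S\cup R$. They contribute to $g_i$ a constant whose density is at most $1$. These constants are independent of each other and of all $x$ and $W$. The cases $q=t-1,t$ of (2) confine the constant of spin $i$ to an interval of length at most
$$
4u+|g_i(t-1)-g_i(t)|\le C_\mu K^{-1/2}(1+|x_{it}|)(1+Y_i). \tag{7}
$$
We integrate these constants out first, keeping the factors (7) and the constraints (6).

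*Step 4: Decoupling.* The variables $x_{iq}$ with $i\notin S_q$ have variance one. Their only correlations are $\operatorname{Cov}(x_{iq},x_{jt})=1/\nu$ for $i\in S_t$ and $j\in S_q$.

Draw $\zeta_{tq}=-\zeta_{qt}$, centered Gaussian of variance $1/(2\nu)$, independently for $t<q$ and independently of $J$. Replace $x_{iq}$ by $x_{iq}+\zeta_{tq}$ for $i\in S_t$, $q\ne t$. With probability at least $1/2$, all $|\zeta_{tq}|\le1/K$. The replacement thus costs a factor $2$ if we change the $4$ in (6) to $5$.

A comparison of covariances shows that the new variables have exactly the joint law of $\xi_{iq}+v_{tq}$. Here the $\xi_{iq}$ are independent standard Gaussians, and the $v_{tq}=v_{qt}$ are independent centered Gaussians of variance $1/(2\nu)$.

Condition on $v$, on $W$ and on the diagonal variables $x_{it}$, $i\in S_t$. These three families are independent of each other and of $\xi$. All the constraints (6) then become independent, and the Lemma applies to each of them. Using $|a+e|^2\le(1+\gamma)|a|^2+(1+1/\gamma)|e|^2$, we obtain
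$$
\mathbb P(\mathcal E)\le2\,\mathbb E\prod_{t\text{ good}}\ \prod_{i\in S_t}C_\mu K^{-1-2\gamma}(1+|x_{it}|)^3(1+Y_i)\,e^{C_1Y_i^2}\exp\Big(\frac{1-\gamma}2\sum_{q\ne t}v_{tq}^2\Big),
$$
with $C_1$ absolute. We bound the three averages separately.

- The $v$ factors multiply to at most $\exp[(1-\gamma)\nu\sum_{t<q}v_{tq}^2]$, whose mean is $\gamma^{-K(K-1)/4}$.
- The vector $(x_{it})_{i\in S_t}$ has a covariance matrix of norm at most $2$, and $(1+|x|)^3\le Ce^{x^2/8}$. These factors contribute at most $C^M$.
- The $Y_i$ are independent and obey (5).

Therefore
$$
\mathbb P(\mathcal E)\le C_{K,\mu}\,C_\mu^M\,K^{-(1+\gamma)(1-17\sqrt\kappa)M}.
$$
Choose $\kappa$ so small that (5) holds and $(1+\gamma)(1-17\sqrt\kappa)\ge1+4\kappa+\gamma/2$. By (1), the probability that any pattern is realized is at most $C_{K,\mu}N8^N(C_\mu K^{-\gamma/2})^{\mu N/2}$, once $C_\mu K^{-\gamma/2}<1$. For large $K$, this is below $e^{-N}$. ∎

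*Proof of Theorem 1.* We show that a counterexample contains a nearly straight piece at some scale. Put $Z=\lceil4\Lambda/(\kappa\eta)\rceil$ and $\varepsilon_1=1/4$. Recursively set $\mu_j=\eta\varepsilon_j/(6\Lambda)$, and choose $\varepsilon_{j+1}\le\varepsilon(\mu_j)$ with $\varepsilon_j/\varepsilon_{j+1}$ an integer. Let $\varepsilon=\varepsilon_{Z+1}$, and assume the conclusion of the Proposition for $\mu_1,\dots,\mu_Z$.

Suppose that a chain violates the theorem. At level $j$, cut it at both ends of every step during which the accumulated length reaches a multiple of $\varepsilon_jN$. These partitions are nested, and level $j$ has at most $3\Lambda/\varepsilon_j$ parts. Each part is either a single step larger than $\varepsilon_jN$, or a *small* part of length at most $\varepsilon_jN$.

Let $L_j$ be the sum of the spans of all parts, and let $V_j$ be the total size of the steps larger than $\varepsilon_jN$. Both are nondecreasing in $j$ and at most $\Lambda N$. Hence, for some $j\le Z$,
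$$
(L_{j+1}-L_j)+(V_{j+1}-V_j)\le\kappa\eta N/2 .
$$

More than $\eta N$ spins are reversed without changing in a step larger than $\varepsilon N$. So the spans of the small parts of level $j$ add up to more than $\eta N$. Those with span below $\mu_jN$ contribute at most $\eta N/2$. Some small part therefore has span $\Delta\in[\mu_jN,N/4]$ and contributes at most $\kappa\Delta$ to the last display. Its cut points of level $j+1$ form a chain that the Proposition forbids. ∎

### B. Onset of Avalanches in SK

Reference [4] compares the total activity with the number of spins that the ramp dislodges directly. We bound a related quantity. Call a spin *untouched* as long as it has never been unstable. A *seed* is a spin that is untouched before a ramp and is the first to flip after it. Let $D$ be the number of seeds. For $\delta=0$, the other $N-D$ spins all owe their first instability to the flip of another spin.

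Here we assume that the rule is *causal*. This means that it uses only the fields and configurations so far, the identities and stabilities of the unstable spins so far, and independent randomness. Greedy, reluctant, random and sequential updates all qualify.

**Theorem 2.** *In SK, $\mathbb ED\le CN^{3/4}\log N$ for every $\delta\in[0,1]$ and every causal rule.*

The proof makes rigorous a version of the branching argument of Refs. [1,5]. Seeds are rare when few untouched spins are soft. When many are soft, each seed uses up a large number of them.

*Proof.* Put $x=(N\log N)^{-1/2}$ and $b=11N^{1/4}$. Since $D\le N$, we may restrict to the event
$$
\mathcal A=\Big\{\|J\|\le3,\quad\max|J_{ij}|\le3\sqrt{\log N/N},\quad\max_i\Big|\sum_jJ_{ij}\Big|\le3\sqrt{\log N}\Big\},
$$
which fails with probability $O(1/N)$.

On $\mathcal A$, nothing flips above $H=3\sqrt{\log N}$. If a stable state has any up spin, then summing $\lambda_i\ge0$ over its up spins gives $H\ge-3\sqrt{\log N}-6$. So only $|H|\le4\sqrt{\log N}$ matters. If $\delta>x$, there are at most $C\sqrt N\log N$ such ramps, and we are done.

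Otherwise, put $\theta=\delta$ if $\delta>0$, and take any $\theta\in(0,x]$ if $\delta=0$. For $H\in\theta\mathbb Z$, consider the stable state after all avalanches at fields $\ge H$. Let $P$ be its untouched set, $p=|P|$, and let $B$ be the number of $j\in P$ with $\lambda_j\le x$. Count $H$ if the next spin to flip is some $i\in P$ with $\lambda_i\le\theta$.

For $\delta>0$ this count is $D$. For $\delta=0$ it equals $D$ once $\theta$ is small enough. By Fatou's lemma, a bound that is uniform in $\theta$ suffices. At most $N^{3/4}$ counted fields have $p<N^{3/4}$, so assume $p\ge N^{3/4}$.

*Few soft spins, $B\le b$.* Fix $i\in P$ with $\lambda_i\in(0,\theta]$, and let $l$ be the first other element of $P$. Increase $J_{il}$ by $q\theta$, where $0\le q<\lfloor x/\theta\rfloor$. This raises $\lambda_i$ and $\lambda_l$ at all times so far and alters no other stability. The history, $P$ and $l$ are thus unchanged, and $B$ does not increase.

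The map is injective, and its images for different $q$ are disjoint. On $\mathcal A$, it lowers the Gaussian density by at most a factor $e^4$. Summing over $i$ gives
$$
\lfloor x/\theta\rfloor\;\mathbb P(\mathcal A,\ H\text{ counted},\ p\ge N^{3/4},\ B\le b)\le e^4\,\mathbb E[B\mathbf 1_{B\le b}]\le e^4b .
$$
The sum over $H$ is at most $Cb\sqrt{\log N}/x\le CN^{3/4}\log N$.

*Many soft spins, $B>b$.* Put $r_j=\sum_{l\in P}J_{jl}$. On $\mathcal A$, we have $\sum_{j\in P}r_j^2\le9p$.

We first discard seeds with $|r_i|>N^{1/4}$. Order the spins by the time at which they cease to be untouched. Every $P$ is a final segment, and so a union of at most $1+\log_2N$ dyadic blocks $I$. Cauchy-Schwarz gives
$$
\sum_i\max_Pr_i^2\le(1+\log_2N)\sum_I|J\mathbf 1_I|^2\le CN\log^2N .
$$
Hence at most $C\sqrt N\log^2N$ seeds are discarded.

Now condition on the history up to the selection of $i$, on all couplings with an end outside $P$, and on $(r_j)_{j\in P}$. All spins of $P$ have been up throughout, so the history depends on the couplings within $P$ only through these row sums. Conditionally, $J_{ij}$ for $j\in P\setminus\{i\}$ is therefore Gaussian, with
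$$
\text{mean }\ \frac{r_i+r_j}{p-2}-\frac{\sum_{l\in P}r_l}{(p-1)(p-2)},\qquad\text{variance }\ \frac1N\Big(1-\frac2{p-1}\Big).
$$

Suppose that $B>b$, $p\ge N^{3/4}$, $|r_i|\le N^{1/4}$ and $\sum_{j\in P}r_j^2\le9p$. The conditioning determines whether these hold. At most $9N^{1/4}$ spins of $P$ have $|r_j|>p/\sqrt N$. So at least $N^{1/4}$ spins $j\ne i$ of $P$ have $\lambda_j\le x$ and a conditional mean of $J_{ij}$ at most $3/\sqrt N$ in absolute value. Each has $J_{ij}\ge x$ with probability at least $1/C$, and is then unstable right after $i$ flips.

Each such counted field thus removes at least $N^{1/4}/C$ untouched spins, in conditional expectation. Only $N$ spins can ever be removed. The expected number of these fields is therefore at most $CN^{3/4}$. ∎

### C. Avalanche Statistics in EA

Let $\langle n\rangle$ be the expected number of flips at $|H|\le7$, divided by the expected number of avalanches there. This is the mean of a histogram pooled over instances. In this subsection, constants may depend on $d$.

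**Theorem 3.** *In EA, for every $d\ge1$, every $\delta\in[0,1]$ and every rule:*

*(a) $\mathbb EF_i^p\le C_p$ for all $i$ and all $p\ge1$.*

*(b) With probability tending to one, at least $N/C$ spins are dislodged by the ramp, flip exactly once in the sweep, and destabilize no other spin. For $\delta=0$, each is a seed and forms an avalanche of duration one.*

*(c) $(1+N\delta)/C\le\langle n\rangle\le C(1+N\delta)$.*

For (a), we adapt two known devices to a changing field: spatially weighted energies [15,16], and the treatment of exceptional sites by percolation [8].

*Proof of (a).* Let $b_i=\sum_j|J_{ij}|$, and let $Q_i$ be the sum of $|\lambda_i|$ over the flips of $i$. Call $i$ *bad* if $|\sum_jc_jJ_{ij}|<x$ for some nonzero vector $c\in\{0,\pm2\}^{2d}$, and *good* otherwise. Here $x$ is a small constant.

A site is bad with probability at most $Cx$, independently over any set of mutually nonadjacent sites. By counting lattice animals, the bad cluster $\mathcal C_i$ of $i$ satisfies
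$$
\mathbb P(|\mathcal C_i|\ge s)\le\big(Cx^{1/(2d+1)}\big)^s .
$$

*Good sites.* Suppose that $i$ flips down at field $H$ and next flips up at $H'\le H$, with stabilities $\lambda$ and $\lambda'$. In between, $\sum_jJ_{ij}s_j$ has increased by $|\lambda|+|\lambda'|+H-H'>0$, and hence by at least $x$. The intervals $[H',H]$ lie in $[-b_i,b_i]$ and do not overlap. Thus
$$
F_i\le1+2(Q_i+2b_i)/x . \tag{8}
$$

*Bad clusters.* Consider a period in which no site of the outer boundary $\partial\mathcal C$ of a bad cluster $\mathcal C$ flips. Within one avalanche, no configuration of $\mathcal C$ recurs. A configuration of $\mathcal C$ that a ramp has destabilized remains unstable at all lower fields, so at most $2^{|\mathcal C|}$ new avalanches affect $\mathcal C$ during the period. Therefore
$$
\sum_{i\in\mathcal C}F_i\le2\cdot4^{|\mathcal C|}\Big(1+\sum_{j\in\partial\mathcal C}F_j\Big). \tag{9}
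$$

*Weighted energy.* Fix an origin and put $\rho_i=R+|i|$, where $|i|$ is the graph distance from it. Let $R$ be the smallest integer above a constant $R_0$ such that $b_i\le\rho_i^{1/4}$ and $4^{|\mathcal C_i|}\le\rho_i^{1/4}$ for all $i$. A union bound shows that $\mathbb P(R>r)$ decays faster than any prescribed power of $r$, provided $x$ is small enough.

With $w_i=\rho_i^{-d-2}$, define
$$
\Psi=-\sum_{i<j}\frac{w_i+w_j}2J_{ij}s_is_j+\sum_iw_i\,(|H|-Hs_i).
$$
A flip of $i$ changes $\Psi$ by
$$
2w_i\lambda_i+s_i\sum_j(w_j-w_i)J_{ij}s_j\le-2w_i|\lambda_i|+Cw_i\rho_i^{-3/4}.
$$
Lowering the field raises the $i$th field term only while $H<0$ and $s_i=+1$, which requires $H\ge-b_i-1$. The initial and final values of $\Psi$ agree. Hence
$$
\sum_iw_iQ_i\le\sum_iw_i(b_i+1)+C\sum_iw_i\rho_i^{-3/4}F_i .
$$

Let $X=\sum_{i\text{ good}}w_iF_i$. For large $R_0$, $\rho$ varies by at most a factor $2$ on any $\mathcal C\cup\partial\mathcal C$. By (9), the last sum is then at most $CR_0^{-1/2}X+C$. Since $\sum_iw_i\rho_i\le C$, Eq. (8) yields
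$$
X\le C_x+C_xR_0^{-1/2}X .
$$
Choosing $R_0$ large gives $X\le2C_x$. Together with (9), this bounds the number of flips at the origin by $CR^{d+3}$, which proves (a).

*Proof of (b) and (c).* Call $i$ *shielded* if, for each of the $2d$ lattice directions $e$, the bond $(i+e,i+2e)$ exceeds $100d$, and all other bonds touching these two sites are at most $9$ in absolute value. This local event has a fixed positive probability. With probability tending to one, at least $N/C$ sites are shielded.

Neither spin of such a strongly bound pair can be the first of the two to flip while $H\ge-50d$. So $i$ flips down at the first field not exceeding $H_i^*=-\sum_jJ_{ij}\in[-18d,18d]$, and it destabilizes no neighbor. It never flips back: its local field only decreases until $H=-50d$, and beyond that the external field dominates. Almost surely, $H_i^*$ is not a threshold of any other spin in any configuration. This proves (b).

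On the shielding event, $H_i^*$ has a density that is bounded above, and bounded below on $[-8,8]$. Together with (a), this shows that the expected number of flips at $|H|\le7$ is of order $N$.

For $\delta=0$, the expected number of avalanches there is then of order $N$ as well, by (b). For $\delta>0$, choose $N/C$ sites whose shielding events involve disjoint bonds. They make each ramp in the window nonempty with probability at least $1-(1-\delta/C)^{N/C}$. The expected number of avalanches is thus at least $\min(N,1/\delta)/C$. It is at most $\min(CN,15/\delta)$, which proves (c). ∎

The modes $dH=c/N$, $c/\sqrt N$ and $c$ therefore give mean durations of order $1$, $\sqrt N$ and $N$ in EA. In each mode, the expected number of flips is within a constant factor of the expected number of dislodged spins.

Finally, let $\delta\to0$ as $N\to\infty$. No single ramp then dislodges more than $o(N)$ shielded spins, while $F\le\Lambda N$ allows at most $\Lambda/\varepsilon$ avalanches longer than $\varepsilon N$. So EA has $F=O(N)$ in probability, and a finite fraction of its spins avoid all macroscopic avalanches. By part (a) of the Corollary, this combination is impossible in SK.

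## IV. Conclusions

We have proved that no common slow mode of ramping makes the hysteretic responses of SK and EA alike. First, SK cannot be reversed with a bounded number of flips per spin unless almost all spins join macroscopic, strongly unstable avalanches. Second, EA needs only a bounded number of flips per spin, for every ramp and update rule, and its mean avalanche duration is fixed up to constants by $N\,dH$. Third, under conventional driving with a causal rule, the fraction of spins first destabilized by the field stays finite in EA, but is $O(N^{-1/4}\log N)$ in SK.

Several numerical findings remain unproved. Theorem 1 does not decide between its two alternatives, although simulations favor a diverging number of flips [6]. Its proof gives no useful rate and no avalanche exponents, and we do not expect the exponent $3/4$ of Theorem 2 to be sharp. Theorem 3 does not exclude occasional large avalanches in EA, and it does not establish the percolation transition in $c$ observed in Ref. [4].

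## References

[1] F. Pázmándi, G. Zaránd, and G. T. Zimányi, Phys. Rev. Lett. **83**, 1034 (1999).

[2] B. Gonçalves and S. Boettcher, J. Stat. Mech. P01003 (2008).

[3] J. C. Andresen, Z. Zhu, R. S. Andrist, H. G. Katzgraber, V. Dobrosavljević, and G. T. Zimanyi, Phys. Rev. Lett. **111**, 097203 (2013).

[4] M. Rahman and S. Boettcher, arXiv:2408.10329.

[5] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

[6] L. Yan, M. Baity-Jesi, M. Müller, and M. Wyart, Phys. Rev. Lett. **114**, 247208 (2015).

[7] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **82**, 3944 (1999).

[8] E. De Santis and C. M. Newman, arXiv:math/0203234.

[9] B. Huang and M. Sellke, arXiv:2501.06427.

[10] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[11] A. Dvoretzky, P. Erdős, and S. Kakutani, Proc. Fourth Berkeley Symp. **2**, 103 (1961).

[12] Y. Peres, Israel J. Math. **95**, 341 (1996).

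[13] F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980); A. J. Bray and M. A. Moore, J. Phys. C **13**, L469 (1980).

[14] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sec. 5.1.

[15] Y. Ginosar and R. Holzman, Discrete Math. **218**, 59 (2000).

[16] O. Tamuz and R. J. Tessler, Israel J. Math. **206**, 483 (2015).
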